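\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\hat{\bf n}}
\newcommand{\rr}{{\bf r}}
\newcommand{\rh}{\hat{\bf r}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\up}{{\rm up}}
\newcommand{\lo}{{\rm lo}}

\begin{document}

\title{Force diffusion, collapse and mean stress in nearly--ordered disc packings beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the contact forces in a sequentially deposited, nearly--ordered pile of rigid frictionless discs, with control of all orders in the polydispersity $\epsilon$. For a pile of $M$ rows, the Gaussian force distribution found at first order by Head, of relative width $\propto\epsilon M^{3/2}$, is proved to be asymptotically exact whenever $\epsilon^2M\ln M\to0$. This includes piles in which the fluctuations far exceed the mean force. The response to a point load is controlled in the same range. Discs that cannot sustain tension have a sharp maximum height $M_c\propto(\epsilon^2\ln W)^{-1/3}$, where $W$ is the width. We find its prefactor and, for a surface load, a Gumbel law for the probability of collapse. Finally, the ratio of horizontal to vertical stress acquires a second--order correction that depends on the height at which the load is applied, so that in general no closure based on the local geometry is exact.
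\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Most descriptions of stress in granular piles start from a postulated local rule, either for the sharing of forces between neighbours~\cite{qmodel} or for a linear relation between the stress components~\cite{wcc}. Rigid frictionless discs provide a test of such rules, because their packings are isostatic and the forces follow from the geometry alone~\cite{mouk,tw,roux}. However, each force is then a sum of products of random factors, and in disordered packings the response to a load can grow exponentially with distance~\cite{mouk,mprv}. Analytical control has been hard to obtain. The closure derived by Tkachenko and Witten~\cite{tw}, for instance, assumes that forces and geometry fluctuate independently, and its generality has been questioned on numerical grounds~\cite{krapf}.

Packings close to a crystal are more accessible. Head~\cite{head} expanded a pile of $M$ rows to first order in the relative spread $\epsilon$ of the radii, and found Gaussian forces whose relative variance grows as $\epsilon^2M^3$. He restricted this result to $M\ll\epsilon^{-2/3}$, beyond which tensile forces are common, and left three matters open. The neglected orders were not estimated. It was not decided whether one tensile contact is enough to destroy the packing. And the mean stress, which first changes at second order, could not be compared with the proposed closures. Later work on weakly polydisperse crystals has treated compressed soft discs on the overconstrained triangular lattice. There the force statistics are known at linear order~\cite{ascr} and the expansion has been continued order by order~\cite{adr}. The first contact to break has been analysed in the linear approximation, which gives a logarithmic dependence on system size~\cite{mnr}.

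Here we address all three matters for Head's pile, starting from the exact equations. Our findings are as follows. The accuracy of the first--order force field is governed not by its own size $\epsilon M^{3/2}$, but by the much smaller parameter
\begin{equation}
\eta=\epsilon\sqrt{M\ln M},
\end{equation}
which measures the largest angle through which any contact has turned. All higher orders together change the fluctuations by a relative amount $O(\eta)$ in root mean square. The anomalous broadening therefore persists up to $M\sim\epsilon^{-2}/\ln(1/\epsilon)$ if the contacts can bear tension. If they cannot, a single tensile force leaves no stable state nearby, and we find the height at which this happens. Below that height we obtain the leading correction to the mean stress, and show that it is not local.

The model and notation are set out in Sec.~\ref{s:prelim}. Section~\ref{s:geom} bounds the geometric disorder, and Sec.~\ref{s:prop} puts the propagation of forces in a form whose series can be summed. The force distribution and the maximum height are derived in Sec.~\ref{s:Pf}, the response to a point load in Sec.~\ref{s:green}, and the mean stress in Sec.~\ref{s:stress}. Section~\ref{s:disc} discusses what remains open.

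\section{Preliminaries}
\label{s:prelim}

Firstly, we specify the packing, which is that of Ref.~\cite{head}. Lengths are in units of the mean diameter. A bead is labelled by its column $i$ and row $j$, with $i+j$ even and $0\le j\le M$, or by $u=(j+i)/2$ and $v=(j-i)/2$. Its radius is $\frac12[1+\epsilon\xi(u,v)]$, where the $\xi$ are independent, identically distributed and bounded, with mean $0$ and variance $1$. The centres in row $0$ are fixed at $(in_x,0)$. Every other bead $(u,v)$ is placed on top of $(u-1,v)$ and $(u,v-1)$, touching both. For $\epsilon=0$ the contacts point along the unit vectors $\n^\pm=(\pm n_x,n_y)$, and we write
\begin{equation}
\phi=\n^+\cdot\n^-\in(-\tfrac12,\tfrac12),\qquad
\mu=\n^+\times\n^-=2n_xn_y=\sqrt{1-\phi^2}.
\end{equation}
The pile is periodic with $W$ beads per row, and is thought of as unrolled into an infinite strip. We take $M$ large, $M<W\le M^{a}$ for some fixed $a$, and $\eta\le\eta_0$ for a small constant $\eta_0$. Constants such as $C$, $c$ and $\eta_0$ depend only on $\phi$, $a$ and the law of $\xi$. ``With high probability'' means with probability tending to $1$ as $M\to\infty$.

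Secondly, we need names for parts of the lattice. \emph{Layer} $j$ consists of the contacts between rows $j-1$ and $j$. A contact $e$ has type $\pm$ according to its ordered direction $\n_e=\n^\pm$. The vector from its lower to its upper centre is $\rr_e=\ell_e\rh_e$, and its \emph{tilt} $\theta_e$ is the anticlockwise angle from $\n_e$ to $\rh_e$. The beads with a common $v$ form a $+$ \emph{line}, and those with a common $u$ form a $-$ line. A \emph{string} $I$ is a set of at most $M$ consecutive contacts along a layer or a line, and $\|X\|_I^2=\sum_{e\in I}X_e^2$.

The voids, or \emph{cells}, sit at half--integer $(u,v)$. They are quadrilaterals, except for the open notches in rows $0$ and $M$. A contact in layer $j$ separates an upper cell in row $j$ from a lower cell in row $j-1$. The cells with a common $u$ form a $+$ \emph{track}, which crosses one $+$ contact in each layer. Likewise the $-$ track $v+\frac12$ runs between the lines $v$ and $v+1$, and crosses one $-$ contact in each layer. Each cell is the crossing of two tracks, as in a rhombic tiling~\cite{ks}.

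Thirdly, each bead in row $j$ carries a downward load $F_j\ge0$, with $F_M>0$. A \emph{surface} load has $F_j=0$ for $j<M$, and a \emph{bulk} load has all $F_j$ equal. Force balance, applied from the top down, fixes the contact forces $f_e$, which are positive in compression. Both signs are allowed except where stability is discussed. For $\epsilon=0$ the force in layer $j$ is $\bar f_j=(2n_y)^{-1}\sum_{t\ge j}F_t$.

Finally, we use two standard estimates. If each coefficient $a_n$ is determined by $\xi_1,\dots,\xi_{n-1}$ and $|a_n|\le A_n$ for constants $A_n$, the Azuma--Hoeffding inequality~\cite{azuma} states that
\begin{equation}
\Prob\Big(\max_N\Big|\sum_{n\le N}a_n\xi_n\Big|>t\Big)\le2\exp\Big(-ct^2\Big/\sum_nA_n^2\Big).
\label{e:azuma}
\end{equation}
Next let $Z$ be a sum of independent centred terms, each bounded by $CM^{-1/2}$, with total variance $s^2\le C$, and let $0\le h\le C\sqrt{\ln M}$. Then
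\begin{equation}
\ln\E e^{hZ}=\tfrac12h^2s^2+o(1),\qquad
\Prob(Z>h)=[1+o(1)]\Psi(h)\quad\text{if }s^2=1+O(1/M),
\label{e:cramer}
\end{equation}
where $\Psi$ is the upper tail of the standard normal law. The first relation is a Taylor expansion, and the second is the Cram\'er--Feller theorem~\cite{feller}.

\section{Geometry of the packing}
\label{s:geom}

Consider a quadrilateral cell with lower sides $\rr^\pm_\lo$ and upper sides $\rr^\pm_\up$. Since it closes, we can define $\alpha^\pm$ by
\begin{equation}
\rr^+_\up-\rr^+_\lo=\rr^-_\up-\rr^-_\lo={\bf D}=\alpha^+\rr^+_\up+\alpha^-\rr^-_\up .
\label{e:D}
\end{equation}
For later use we give each contact a weight $\Gamma_e$, equal to $1$ in layer $1$, and each cell two amplitudes $p^\pm$:
\begin{equation}
\Gamma^\pm_\up=(1-\alpha^\pm)\Gamma^\pm_\lo,\qquad
p^\pm=-\alpha^\mp\,\Gamma^\pm_\lo/\Gamma^\mp_\up .
\label{e:gauge}
\end{equation}
Call $(\theta_e,\ln\Gamma_e)$ the state of $e$. It is $O(\epsilon)$ in layer $1$.

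Let $\Phi$ stand for $p^+$, $p^-$, or the change in $\theta$ or $\ln\Gamma$ across the cell along either track. In a fixed neighbourhood of the ordered cell, $\Phi$ is a smooth function of the states of the two lower sides and of $\epsilon\xi$ at the four corners. If the four $\epsilon\xi$ vanish, the cell is a rhombus and ${\bf D}=0$, \emph{whatever the tilts}. Hence
\begin{equation}
\Phi=\epsilon\sum_{k=1}^4c_k\xi_k+O(\epsilon^2),
\label{e:Phi}
\end{equation}
where the sum is over the corners and the $c_k$ are smooth functions of the states. In particular, states change by $O(\epsilon)$ per layer. For a cell in row $j$ we may therefore evaluate $c_k$ at the states of the same two tracks in layer $j-2$, or at zero if $j\le2$, without spoiling (\ref{e:Phi}). The $c_k$ then depend only on rows below all four corners, so (\ref{e:azuma}) applies when the radii are revealed row by row.

To bound the states, set $c_k=0$ if some state up to layer $j-2$ exceeds $C_1\eta$. By (\ref{e:azuma}), the sums of $\sum_kc_k\xi_k$ along tracks are all at most $C\sqrt{M\ln M}$, except with probability $M^{-2}$. At the first layer containing a state larger than $C_1\eta$, (\ref{e:Phi}) would then bound every state by $C(\eta+\epsilon^2M)\le2C\eta$. Here $C$ does not depend on $C_1$, provided $\eta_0$ is small enough for $C_1\eta_0$ to lie in the neighbourhood above. Choosing $C_1>2C$ gives a contradiction, so there is no such layer. Let a superscript $(1)$ denote the term of first order in $\epsilon$. The difference $\Phi-\Phi^{(1)}$ also has the form (\ref{e:Phi}), with coefficients $O(\eta)$, and the same estimate applies to it. Thus
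\begin{equation}
|\theta_e|+|\ln\Gamma_e|\le C\eta,\qquad|\theta_e-\theta_e^{(1)}|\le C\eta^2 .
\label{e:tilt}
\end{equation}
Two beads that are not diagonal neighbours have an ordered separation $d\ge2\min(n_x,n_y)>1$, and are joined by a path of $O(d)$ contacts. Their true separation is therefore $d[1+O(\eta)]$. So the packing exists, and all gaps exceed a positive constant.

We also need to bound $\Phi$ as a matrix. A \emph{block} $R$ is the set of quadrilateral cells that lie in an $l\times l$ square of the $(u,v)$ plane, $l\le10M$, and between two given rows. Let $\Phi_R$ be the $l\times l$ matrix with entries $\Phi(u,v)$ on $R$ and $0$ elsewhere. For fixed unit vectors $x$ and $y$, the sum $\sum_Rx_uy_v\sum_kc_k\xi_k$ obeys (\ref{e:azuma}) with $\sum A_n^2\le C$, because each bead and its periodic images touch a bounded number of cells of $R$. The operator norm of a matrix is at most twice the maximum of its bilinear form over a $\frac14$--net of the unit sphere, which can be chosen with at most $9^l$ points~\cite{vershynin}. The number of distinct blocks is polynomial in $M$, and the remainder in (\ref{e:Phi}) contributes at most $C\epsilon^2l$ to the norm. A union bound therefore gives, for all blocks at once,
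\begin{equation}
\|\Phi_R\|\le C\epsilon\sqrt{l+\ln M},\qquad
\|\Phi_R-\Phi_R^{(1)}\|\le C\eta\epsilon\sqrt M .
\label{e:block}
\end{equation}
Apart from their values in layer $1$, the tilts of either type on a string are row or column sums of one such matrix. Applying (\ref{e:block}) to a vector of ones, we find for every string
\begin{equation}
\|\theta\|_I\le C\epsilon M,\qquad\|\theta-\theta^{(1)}\|_I\le C\eta\epsilon M .
\label{e:string}
\end{equation}
With suitable constants, (\ref{e:tilt})--(\ref{e:string}) hold together with probability at least $1-1/M$. We work on this event from now on.

It remains to record $\theta^{(1)}$. To first order, $\n^\pm\cdot{\bf D}=d^\pm$ with $d^\pm=\ell^\pm_\up-\ell^\pm_\lo$, and the tilt on the $-$ track changes by $\n^-\times{\bf D}=(\phi d^--d^+)/\mu$. Along the track the $d^-$ telescope. For the contact from $(u,v)$ to $(u,v+1)$ this gives
\begin{equation}
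\mu\theta^{(1)}=\tfrac12\phi\epsilon\,[\xi(u,v)+\xi(u,v+1)]
-\epsilon\sideset{}{'}\sum_{-v<u'\le u}[\xi(u',v+1)-\xi(u',v)]+\text{base term}.
\label{e:theta1}
\end{equation}
The prime means that the term $u'=u$ is halved. The base term is $O(\epsilon)$, and involves only rows $0$ and $1$ of the lines $v$ and $v+1$. For $+$ contacts one exchanges the roles of $u$ and $v$ and reverses the sign.

In the top layer, alternate $-$ tracks have independent $\theta^{(1)}$, of variance $\sim2\epsilon^2M/\mu^2$. By (\ref{e:cramer}) and (\ref{e:tilt}), the largest tilt is then at least $c\eta$ with high probability. So $\eta$ is the true scale of the largest tilt.

\section{Propagation of forces}
\label{s:prop}

In the expansion of Ref.~\cite{head}, a force branches at each bead with an amplitude set by the kink in its line, which is of order $\epsilon\sqrt M$. We now choose variables in which rhombic cells do not scatter at all, so that the amplitude is only $O(\epsilon)$.

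Let $f^0_e$ be the ordered solution for the given load. The vectors $f_e\rh_e-f^0_e\n_e$ balance at every bead with no load. They can therefore be written in terms of loop forces~\cite{bb}, that is, vectors $\Q$ on the cells, with $\Q=0$ in the top notches and
\begin{equation}
\Q_{\rm right}-\Q_{\rm left}=f_e\rh_e-f_e^0\n_e
\label{e:loop}
\end{equation}
across each contact. Indeed, balance at a bead says that the two routes to the cell beneath it give the same $\Q$. Taking the cross product with $\rr_e$ eliminates the unknown $f_e$. If we put $g_e=\Q_{\rm upper}\times\rr_e$, then
\begin{equation}
\Q_{\rm lower}\times\rr_e=g_e+s_e,\qquad s_e=\mp f^0_e\ell_e\sin\theta_e
\label{e:source}
\end{equation}
for a contact of type $\pm$. Within a cell, (\ref{e:D}) expresses $\Q\times\rr^\pm_\lo$ through $\Q\times\rr^\pm_\up$. In terms of $\tilde g=\Gamma g$ and $\tilde s=\Gamma s$, and using (\ref{e:gauge}), the relation is
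\begin{equation}
\begin{pmatrix}\tilde g^+\\ \tilde g^-\end{pmatrix}_{\lo}
=\begin{pmatrix}1&p^+\\p^-&1\end{pmatrix}
\begin{pmatrix}\tilde g^++\tilde s^+\\ \tilde g^-+\tilde s^-\end{pmatrix}_{\up}.
\label{e:transfer}
\end{equation}
This is exact. It describes amplitudes that travel down the tracks, collect sources $\tilde s$, and scatter weakly at each crossing.

For a block $R$, let $S_R$ be the product of the matrices in (\ref{e:transfer}) over its cells, acting on the amplitudes of its $2l$ tracks, with higher cells acting first. Cells that share no track commute. Separating the single--scattering term, we write
\begin{equation}
S_R=1+A_R+E_R,\qquad
A_R=\begin{pmatrix}0&p^+_R\\(p_R^-)^{T}&0\end{pmatrix}.
\end{equation}
By (\ref{e:block}), $\|A_R\|\le a(l)=C\epsilon\sqrt{l+\ln M}$. We bound $E_R$ by dyadic subdivision, in the manner of the sewing arguments of rough path theory~\cite{gubinelli}.

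Let $l$ be a power of two, and let $b(l)$ be the largest $\|E_R\|$ among blocks of side $l$. Then $b(1)=0$. A block of side $2l$ splits into four quadrants, and $S_R=S_{11}S_{12}S_{21}S_{22}$, where the indices refer to the lower and upper halves of the ranges of $u$ and $v$. The $A$'s of the quadrants add up to $A_R$. So $E_R$ is the sum of their four $E$'s and of eleven products containing at least two factors $A+E$. The quadrants $11$ and $22$ share no track, whence $\|E_{11}+E_{22}\|\le b(l)$, and the same holds for $12$ and $21$. As long as $a(l)+b(l)\le1$, we obtain
\begin{equation}
b(2l)\le2b(l)+11[a(l)+b(l)]^2,
\qquad\text{and so}\qquad
\frac{b(2l)}{2l}\le11\sum_{k=1,2,4,\dots,l}\frac{a(k)^2+b(k)^2}{k}.
\end{equation}
The terms in $a(k)$ total at most $C_2\epsilon^2\ln M$ for some constant $C_2$. Suppose inductively that $b(k)\le2C_2\epsilon^2k\ln M$ for $k\le l$. The terms in $b(k)$ then total at most $440C_2^2\eta^2\epsilon^2\ln M$, which is less than $C_2\epsilon^2\ln M$ for small $\eta_0$. This closes the induction and keeps $a+b\le1$. Hence $\|E_R\|\le C\eta^2$, and
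\begin{equation}
\|S_R-1\|\le C\eta
\label{e:S}
\end{equation}
for every block whose side is a power of two. This bound includes all orders of scattering. It is a deterministic consequence of (\ref{e:block}), so correlations between the sources and the scatterers do not affect it.

To recover the forces, let $e$ run from $(u,v)$ to $(u+1,v)$. Let $e'$ and $e''$ be its neighbours in the same layer, on the tracks $v+\frac12$ and $v-\frac12$ respectively. Then $e'$ has the same upper cell as $e$, and $e''$ has the same lower cell. The cross product of (\ref{e:loop}) with $\n^-$ is
\[
f_e(\mu\cos\theta_e-\phi\sin\theta_e)-\mu f_e^0=(\Q_{\rm lower}-\Q_{\rm upper})\times\n^- .
\]
Now $\rr_{e'}$ and $\rr_{e''}$ equal $\n^-+O(\eta)$. Also, each $|\Q|$ is bounded by a constant times its cross products with two adjacent sides of its cell. It follows that
\begin{equation}
\mu(f_e-f^0_e)=\phi f_e^0\theta_e+g_{e''}+s_{e''}-g_{e'}+O(\eta m_e),
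\label{e:recover}
\end{equation}
where $m_e$ is the sum of $|g|+|s|$ over $e$, $e'$ and $e''$. Here and below, the formulae for $-$ contacts are the mirror images.

\section{Distribution of forces $P(f)$}
\label{s:Pf}

For a load that depends only on the row, $f_e^0=\bar f_j$ in layer $j$, and we write $X_e=f_e/\bar f_j-1$. Take a string $I$ in layer $j$, together with the two contacts next to it. Only the cells and sources in the upward cone of these contacts affect them, and this cone fits in a square whose side is a power of two not exceeding $10M$. Since $g=0$ in layer $M$, iteration of (\ref{e:transfer}) gives on these contacts
\begin{equation}
\tilde g=\sum_{t=j+1}^MS_{R(j,t)}\,\tilde s_t .
\end{equation}
Here $R(j,t)$ is the part of the square in rows $j$ to $t-1$, and $\tilde s_t$ lists by track the sources of the cone in layer $t$.

Since $\bar f_t\le\bar f_j$, (\ref{e:string}) gives $\|\tilde s_t\|\le C\bar f_j\epsilon M$. Therefore $\|g\|_I\le C\bar f_j\epsilon M^2$, and by (\ref{e:S}), replacing every $S$ by $1$ makes an error of norm at most $C\eta\bar f_j\epsilon M^2$. By (\ref{e:tilt}) and (\ref{e:string}), errors of the same size are made by setting $\Gamma=1$ and $s=\mp\bar f_t\theta^{(1)}$, and by dropping the last term of (\ref{e:recover}). What is left is the first--order field. For a contact on the $+$ line $v$ it is
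\begin{equation}
\mu X_e^{(1)}=\phi\theta^{(1)}_e
+\sum_{t=j}^M\frac{\bar f_t}{\bar f_j}\,\theta^{(1)}_{v-1/2}(t)
-\sum_{t=j+1}^M\frac{\bar f_t}{\bar f_j}\,\theta^{(1)}_{v+1/2}(t),
\label{e:X1}
\end{equation}
where $\theta_{v\pm1/2}(t)$ is the tilt on that track in layer $t$. We have proved our central estimate: \emph{for $\eta\le\eta_0$, with probability at least $1-1/M$, every string $I$ in every layer satisfies}
\begin{equation}
\|X-X^{(1)}\|_I\le C\eta\,\epsilon M^2 .
\label{e:main}
\end{equation}
The root mean square error over a layer is thus at most $C\eta\,\epsilon M^{3/2}$.

Substituting (\ref{e:theta1}) into (\ref{e:X1}) gives $X_e^{(1)}=Y_e+O(\epsilon M)$, with
\begin{equation}
Y_e=-\frac{\epsilon}{1-\phi^2}\sum_{t=j+1}^M\frac{\bar f_t}{\bar f_j}B_t,
\qquad B_t=\sum_{m=1}^t\Delta_m .
\label{e:Y}
\end{equation}
Here $\Delta_m$ is twice the $\xi$ of the bead in row $m$ on the line through $e$, minus the $\xi$'s of its two horizontal neighbours. This is the field found in Ref.~\cite{head}. The $\Delta_m$ are independent with variance $6$, so at height $z=j/M$
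\begin{equation}
{\rm Var}\,Y_e=\frac{\epsilon^2M^3}{(1-\phi^2)^2}\,[V(z)+O(1/M)],\qquad
V(z)=\begin{cases}2(1-z)^2(1+2z)&\text{surface load},\\[2pt]
\frac3{10}(1-z)^2(1+4z)&\text{bulk load}.\end{cases}
\label{e:V}
\end{equation}

The variables $Y_e/(\epsilon M^{3/2})$ obey the central limit theorem and have bounded fourth moments. Within a layer, those of one type are identically distributed, and are independent when their lines are more than two apart. They therefore also obey the law of large numbers. By (\ref{e:main}), they differ from $X_e/(\epsilon M^{3/2})$ by $O(\eta+M^{-1/2})$ in root mean square.

We conclude that \emph{if $M\to\infty$, $\eta\to0$ and $j/M\to z<1$, the histogram of $X_e/(\epsilon M^{3/2})$ over layer $j$ converges in probability, together with its second moment, to the centred Gaussian of variance $V(z)/(1-\phi^2)^2$.} No condition is placed on $\epsilon M^{3/2}$. At $M=\epsilon^{-3/2}$, for example, the typical force exceeds the mean by a factor of order $\epsilon^{-5/4}$, yet the first--order law is still asymptotically exact.

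\subsection{Collapse of non--cohesive piles}
\label{s:collapse}

Now suppose that the contacts cannot bear tension. Call a configuration \emph{stable} if it is a local minimum of the potential energy $U$ of the loads, among configurations with no overlaps and the same base. We first show that one tensile contact is fatal. The argument adapts Roux's proof that packings of frictionless spheres with a free mechanism are unstable~\cite{roux}.

By Sec.~\ref{s:geom} there is a constant $\rho>0$ with the following property. If every centre is within $\rho$ of its deposited position, only diagonal neighbours can touch, and their distances $\ell_e$ are smooth local coordinates. The only constraints are that each $\ell_e$ is at least the sum of two radii. Solve force balance on such a configuration, allowing forces on open contacts. Virtual work gives $f_e=\partial U/\partial\ell_e$. A stable configuration therefore has all $f_e\ge0$, with $f_e=0$ on open contacts.

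Suppose that some force vanishes, and take such a contact $e$ in the highest possible layer. Its upper bead is loaded or pressed from above, so the other contact beneath this bead carries a positive force. Increase $\ell_e$ at unit rate with the other lengths fixed. Then $\dot U=0$, and $\rh_b\cdot\ddot\rr_b=-\ell_b\dot\theta_b^2$ for every contact $b$. Virtual work now gives
\begin{equation}
\ddot U=\sum_bf_b\,\rh_b\cdot\ddot\rr_b=-\sum_bf_b\ell_b\dot\theta_b^2<0,
\end{equation}
since the other supporting contact must rotate. This contradicts stability. So all forces are positive, all contacts are closed, and the configuration is the deposited one. Conversely, if all its forces are positive, $U$ increases to first order in every allowed direction.

Thus \emph{the deposited packing is stable if and only if every $f_e>0$, and otherwise no stable configuration has all its centres within $\rho$ of their deposited positions.} The distance $\rho$ does not shrink with $\epsilon$.

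We next find when this happens, for $M\to\infty$ and $\eta\to0$. The maximum $V_*$ of $V$ is $2$ for a surface load, at $z=0$, and $25/72$ for a bulk load, at $z=\frac16$. Put
\begin{equation}
h=\frac{1-\phi^2}{\epsilon M^{3/2}\sqrt{V_*}},\qquad Z=-hY .
\end{equation}
The field $Z$ does not depend on $\epsilon$. We write $Z(j)$ for its value in layer $j$ of a given line. If $h<1$, the Gaussian limit shows that a finite fraction of contacts is tensile. If $h\ge1$, (\ref{e:main}) gives the \emph{uniform} bound
\[
|X_e-Y_e|\le C(\eta\epsilon M^2+\epsilon M)\le C\sqrt{\ln M/M}.
\]
Stability is then decided by whether $\max Z<h$, up to this relative error in $h$. By monotonicity it suffices to treat $h$ of order $\sqrt{\ln M}$, for which the error in $h$ is $o(1/h)$.

For both loads, the coefficient of $\Delta_m$ in $Z(j)$ changes by $O(M^{-3/2})$ from one layer to the next. By (\ref{e:azuma}), $|Z(j+1)-Z(j)|\le Ch/M$ everywhere, with high probability. We may therefore look only at $O(h^3)$ equally spaced layers, at the cost of an error $O(h^{-2})$ in $Z$. In each of them, (\ref{e:cramer}) and Markov's inequality give
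\begin{equation}
\Prob\big(Z(j)>h-o(1/h)\big)\le\exp\Big[-h^2+\frac{h^2V(z)}{2V_*}+o(1)\Big].
\label{e:chernoff}
\end{equation}
Fix $\delta>0$. There are $2W$ lines, so for $h^2\ge(2+\delta)\ln W$ the probability of any tension tends to $0$. For $h^2=(2-\delta)\ln W$, take every third $+$ line in the layer where $V$ is largest. The corresponding $Z$ are independent, and each exceeds $h+o(1/h)$ with probability $W^{-1+\delta/2+o(1)}$, so tension occurs with high probability. Hence \emph{the pile is stable with high probability if $M/M_c$ stays below $1-\delta$, and unstable with high probability if it stays above $1+\delta$, where}
\begin{equation}
M_c^3=\frac{(1-\phi^2)^2}{\epsilon^2\ln W}\times
\begin{cases}1/4&\text{surface load},\\ 36/25&\text{bulk load}.\end{cases}
\label{e:Mc}
\end{equation}
Head anticipated that the first tensile contact would appear at a much smaller height than $\epsilon^{-2/3}$. The reduction is in fact only by a factor of order $(\ln W)^{1/3}$.

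For a surface load the transition can be resolved. Define $x$ by
\begin{equation}
\frac{(1-\phi^2)^2}{4\epsilon^2M^3}=\ln W-\tfrac12\ln(\pi\ln W)+x ,
\label{e:x}
\end{equation}
and let $x$ tend to a finite limit. The left side is $h^2/2$, so $2W\Psi(h)\to e^{-x}$. The three steps below are unaffected by shifts of $h$ that are $o(1/h)$.

(i) \emph{The bottom layer.} We compute the factorial moments of the number of lines with $Z(1)>h$. Call two lines neighbours if they have the same type and are at most two apart. Split any set of $k$ lines into clusters connected by this relation. Different clusters share $O(1)$ radii, where their lines cross. Deleting these terms changes each $Z$ by $O(M^{-1/2})$ and makes the clusters independent.

By (\ref{e:cramer}), an isolated line contributes a factor $[1+o(1)]\Psi(h)$. A larger cluster contains two neighbours, whose correlation is $-\frac23$ or $\frac16$. Their sum has variance at most $\frac73+O(1/M)$, so both exceed $h$ with probability at most $\exp[-6h^2/7+o(1)]=o(1/W)$. As a cluster can be placed in $O(W)$ ways, such terms are negligible. The $k$th factorial moment therefore tends to $e^{-kx}$, and the count is asymptotically Poisson with mean $e^{-x}$.

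(ii) \emph{Heights above $z_0=h^{-5/6}$.} Here $V(z)/V_*=1-3z^2+2z^3\le1-z_0^2$. By (\ref{e:chernoff}), the probability that $Z>h$ anywhere in this region is at most $CWh^3\exp(-h^2/2-h^{1/3}/2)+o(1)$. This tends to $0$, since $W=O(he^{h^2/2})$.

(iii) \emph{Heights below $z_0$.} On a given line, (\ref{e:Y}) shows that
\[
Z(j)-Z(1)\le G=z_0(2M)^{-1/2}\max_{0\le t\le z_0M}(-B_t).
\]
Reweight the probability by $e^{hZ(1)}$. The $\Delta_m$ remain independent and bounded, and their means become non--negative. Hence (\ref{e:azuma}), applied to the centred variables, bounds the reweighted probability of $G>y$ by $2\exp(-cy^2/z_0^3)$.

Put $w=h^{-9/8}$. If $Z(1)\le h-w$ but $Z(j)>h$ for some $j\le z_0M$, there is an integer $k\ge1$ with $G>kw$ and $Z(1)>h-(k+1)w$. Undoing the reweighting, we find that this has probability at most
\[
Ce^{-h^2/2}\sum_{k\ge1}\exp\big[(k+1)h^{-1/8}-ck^2h^{1/4}\big]=o(1/W).
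\]

With high probability, then, every line on which $Z$ exceeds $h$ has $Z(1)>h-w$. Since $w=o(1/h)$, step (i) shows that \emph{the number of lines containing a tensile contact is asymptotically Poisson with mean $e^{-x}$, and}
\begin{equation}
\Prob(\text{stable})\to\exp(-e^{-x}).
\label{e:gumbel}
\end{equation}
By step (ii), the tensile contacts lie within a vanishing fraction of the height from the base.

\section{Response Green's function}
\label{s:green}

Apply a downward load $F$ to the single bead $(u_0,v_0)$, in row $j_0$. Then $f^0=F/2n_y$ on the two rays descending from this bead, and $f^0=0$ elsewhere. The loop forces vanish outside the cone between the rays. Each track enters the cone through one contact of a ray, and this is its only source. The vector $\tilde g$ in any layer is therefore obtained by applying a \emph{single} matrix $S_R$ to the sources on the rays, where $R$ is the part of the cone above that layer. By (\ref{e:string}) these sources have norm at most $CF\epsilon M$, so replacing $S_R$ by $1$ makes an error of norm at most $CF\eta\epsilon M$.

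For a contact $e$ inside the cone, let $t_e$ be the row in which its line meets a ray. Equations (\ref{e:recover}) and (\ref{e:theta1}) give for the vertical component of the force
\begin{equation}
f_e\hat r_{e,y}=-\frac{F\epsilon}{2(1-\phi^2)}B_{t_e}+O(F\epsilon)+\rho_e,
\qquad\sum_{e\in\text{layer}}\rho_e^2\le C(F\eta\epsilon M)^2 .
\label{e:green}
\end{equation}
At a distance of order $M$ below the load, the remainder is smaller than the first term by a factor $O(\eta+M^{-1/2})$ in root mean square. The first term is asymptotically Gaussian, with variance $3F^2\epsilon^2t_e/[2(1-\phi^2)^2]$.

For a single contact this variance changes linearly across the cone. For the two contacts beneath a bead in row $j$, however, the rows $t_e$ add up to $j_0+j$, and the two sums $B$ share only $O(1)$ radii. The leading term in the total vertical force on the bead therefore has variance
\begin{equation}
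\frac{3F^2\epsilon^2}{2(1-\phi^2)^2}\,[j_0+j+O(1)].
\end{equation}
This is the laterally uniform result of Ref.~\cite{head}, which now holds throughout the range $\eta\to0$. In particular, the exponential growth seen in strongly disordered packings does not set in within this range.

\section{Mean stress}
\label{s:stress}

For a mirror--symmetric ensemble, the closures of Refs.~\cite{wcc,tw} reduce to $\sigma_{xx}=K\sigma_{yy}$, with $K$ fixed by the local geometry. We test this for a surface load, by coarse graining over one layer of a single wide pile. Let $j/M\to z\in(0,1)$ and $M/M_c\to0$; the latter is equivalent to $\eta M\to0$. We also take $W/M^3\to\infty$ and $W\epsilon^2M^2\to\infty$, so that the layer is self--averaging. One example is $\epsilon=M^{-2}$, $W=M^4$. All limits in this section are in probability.

With $\langle\cdots\rangle$ the average over layer $j$, the stress is proportional to $\langle f\ell\,\rh\otimes\rh\rangle$. Hence
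\begin{equation}
K_j=\frac{\sigma_{xx}}{\sigma_{yy}}=\frac{n_x^2-\kappa}{n_y^2+\kappa},\qquad
\kappa=\frac{\langle(1+X)\ell\,(\hat r_y^2-n_y^2)\rangle}{\langle(1+X)\ell\rangle}.
\label{e:K}
\end{equation}
Let $\vartheta=\pm\theta$ for contacts of type $\pm$, so that $\hat r_y^2-n_y^2=\mu\vartheta-\phi\vartheta^2+O(|\vartheta|^3)$. We have $\langle\vartheta^2\rangle\le C\epsilon^2M$ by (\ref{e:string}), and $\max|X|\le C\eta M\to0$ by (\ref{e:azuma}), (\ref{e:main}) and (\ref{e:Y}).

The fixed period imposes $\langle\ell|\hat r_x|\rangle=n_x$. Expanding this, and using $\langle\ell-1\rangle=O(\epsilon W^{-1/2})=o(\epsilon^2M)$, gives $\mu\langle\vartheta\rangle=-n_x^2\langle\vartheta^2\rangle+o(\epsilon^2M)$. Since $n_x^2+\phi=n_y^2$, we obtain
\begin{equation}
\kappa=\mu\langle X\vartheta\rangle-n_y^2\langle\vartheta^2\rangle+o(\epsilon^2M).
\label{e:kappa}
\end{equation}
The first term is a correlation between force and geometry, of the kind that is neglected in the mean--field argument of Ref.~\cite{tw}.

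By (\ref{e:string}) and (\ref{e:main}), replacing $X$ and $\vartheta$ by their first--order parts changes (\ref{e:kappa}) by $O(\eta\epsilon^2M^2)=o(\epsilon^2M)$. The resulting products have root mean square $O(\epsilon^2M^2)$, and are independent beyond a distance $CM$. Their layer averages thus differ from their expectations by $O(\epsilon^2M^2\sqrt{M/W})=o(\epsilon^2M)$.

The expectations follow from (\ref{e:theta1}), and by symmetry we need only consider a $+$ contact $e$ from $(u,v)$ to $(u+1,v)$. First, $\E(\theta_e^{(1)})^2=2\epsilon^2j/\mu^2+O(\epsilon^2)$. Next, apart from its term in $\phi$ and its base term, $\theta_e^{(1)}$ contains $\xi(u,v')$ and $\xi(u+1,v')$ with opposite coefficients. The tilts $\theta^{(1)}_{v\pm1/2}(t)$ with $t\ge j+2$ contain them with equal coefficients, and involve none of the radii in that base term. So only the term in $\phi$ contributes to the covariance, and
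\[
\E\big[\theta^{(1)}_e\,\theta^{(1)}_{v\mp1/2}(t)\big]=\pm\phi\epsilon^2/\mu^2 .
\]
For $t=j$ and $j+1$ these covariances are $O(\epsilon^2)$. Equation (\ref{e:X1}) now gives
\begin{equation}
\mu\,\E\big[X_e^{(1)}\theta_e^{(1)}\big]
=\frac{2\phi\epsilon^2}{\mu^2}\,[\,j+(M-j)\,]+O(\epsilon^2).
\end{equation}
Inserting these values into (\ref{e:kappa}) and (\ref{e:K}), with $2n_y^2=1+\phi$, we arrive at
\begin{equation}
K_j=\frac{1-\phi}{1+\phi}\left\{1+\frac{4\epsilon^2}{(1-\phi^2)^2}\Big[(1+\phi)j-2\phi M+o(M)\Big]\right\}.
\label{e:Kfinal}
\end{equation}

The term in $j$ reflects the local spread of contact angles. The term in $M$ does not, because the geometry at row $j$ is independent of what is deposited above it. Take one packing and move the load from row $M$ to a lower row $M'$, with $M-M'$ and $M'-j$ both of order $M$. The beads above $M'$ then carry no force, so (\ref{e:Kfinal}) holds with $M'$ in place of $M$. The geometry and the total load crossing layer $j$ are unchanged, but $K_j$ changes by the relative amount $8\phi\epsilon^2(M-M')/(1-\phi^2)^2$. Hence, \emph{for $\phi\ne0$, no relation $\sigma_{xx}=K\sigma_{yy}$ with $K$ determined by the local geometry is correct at order $\epsilon^2M$.}

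There is a simple check on (\ref{e:Kfinal}). Virtual work for a uniform stretch of the base shows that the stress ratio of the whole pile is $-\partial\ln H/\partial\ln n_x$, where $H$ is the mean height of the top row. To the order retained, the tilt statistics above give $H=n_yM[1-\epsilon^2M/(8n_x^2n_y^4)]$. The resulting relative correction to $K$ is $2(1-3\phi)\epsilon^2M/(1-\phi^2)^2$, which agrees with the average of (\ref{e:Kfinal}) over $j$.

\section{Summary and discussion}
\label{s:disc}

We have shown that the first--order laws for the force distribution and the point response of a nearly--ordered disc pile are asymptotically exact for as long as the largest tilt tends to zero. The reason is geometric. The large tilts that accumulate during deposition leave each cell almost a rhombus, and a rhombus transmits the loop forces without scattering. Tilts therefore act only as sources, while multiple scattering is governed by the norm of a random matrix with entries of size $\epsilon$. The error bound (\ref{e:main}) is strong enough to give the maximum height (\ref{e:Mc}) of a non--cohesive pile, the collapse law (\ref{e:gumbel}), and the non--local correction (\ref{e:Kfinal}) to the mean stress.

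Above $M_c$, our force laws describe packings whose contacts can bear tension. For non--cohesive discs we have proved that some bead must then move by a finite fraction of its diameter. We have not determined the state that is reached, or whether the rearrangement involves a finite fraction of the pile. Those questions require new contacts to be followed, as in the adaptive network algorithm~\cite{adaptive}, but with finite displacements. The violation of the local closure is small in a stable pile, and it would be interesting to know how it grows once rearrangements begin.

The restriction to two dimensions also matters. Our argument uses the planar construction (\ref{e:loop}) and the fact that an equilateral cell is a parallelogram. In three dimensions an equilateral four--cycle of contacts can twist out of its plane, so the range of validity found here need not carry over to spheres.

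\end{document}
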